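\documentclass[letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Av}{\mathbb E}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\OO}{{\rm O}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cI}{\mathcal I_r}
\newcommand{\cP}{\mathcal P_f}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\lB}{\langle B\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
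\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{\Large\bf Asymptotic formulas for the sup-norm and the $L^p$ norms of Borcherds theta lifts to $\OO(1,8n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an asymptotic formula, with a power saving, for the sup-norm of the theta lift of a Hecke--Maass cusp form of level one to $\OO(1,8n+1)$, and we locate the points where the supremum is attained. We also determine the growth exponent of the $L^p$ norm for every $p\ge2$, with an asymptotic formula whenever this exponent is positive. The results are unconditional and hold for every lift, on the whole non-compact quotient.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the size of the cusp forms $F_f$ on $\OO(1,N+1)$, $8\mid N$, that Li, Narita and Pitale \cite{LNP} obtained from the theta lift of Borcherds \cite{Bo}. Here $f$ is a non-zero Hecke--Maass cusp form for $\SL_2(\Z)$ with Laplace eigenvalue $(r^2+1)/4$, $r>0$. The lift is a function on the $(N+1)$-dimensional hyperbolic orbifold $X$ attached to the even unimodular lattice $(L_0,Q)$ of signature $(1,N+1)$, and its Laplace eigenvalue is $\Lambda=r^2+N^2/4$ (see Section \ref{forms-sec}). Throughout we put $k=N/2$, we take $L^p$ norms on $X$ with respect to the invariant probability measure, and $L(s,\Ad)$ is the finite part of the adjoint $L$-function of $f$.

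\subsection*{The sup-norm of the lift}
Marshall, Narita and Pitale \cite[Theorem 1.2]{MNP} give the bounds
\begin{equation}\label{MNP-bound}
\Lambda^{\frac N8+\frac1{12}-\epsilon}\ll\frac{\|F_f\|_\infty}{\|F_f\|_2}\ll\Lambda^{\frac N4+\frac{N(1+2\theta)}{8(N+1+2\theta)}+\epsilon},\qquad\theta=\frac7{64}.
\end{equation}
That theta lifts can be large at special points was discovered by Rudnick and Sarnak \cite{RS}. Their method was taken further by Donnelly \cite{Do} and by Brumley and Marshall \cite{BM}. The latter showed that certain compact hyperbolic manifolds of odd dimension $N+1$ carry some sequence of eigenfunctions with sup-norm $\gg\Lambda^{(N-1)/4-\epsilon}$. This is the largest exponent that Sarnak's purity conjecture \cite{Sa} permits. It is suggested in \cite[Remark 1]{MNP} that $F_f$ might obey the same lower bound and take its largest values in the bulk of $X$. We confirm both suggestions by means of an asymptotic formula. Put
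\begin{equation}\label{IP-def}
\cI=\frac{\Gamma(k)}{(2\pi)^{k-1}\Gamma(2k)}\,r\coth\Big(\frac{\pi r}2\Big)\prod_{l=1}^{k-1}(r^2+l^2),\qquad
\cP=\Big(\cI\,\frac{\zeta(k+1)}{\zeta(2k)}\,\frac{L(k,\Ad)}{L(1,\Ad)}\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{sup-thm}
For every $f$ and every $\epsilon>0$,
$$\frac{\|F_f\|_\infty}{\|F_f\|_2}=\cP+O_{N,\epsilon}\big(\Lambda^{\frac{N+2}8+\epsilon}\big),\qquad\text{where}\quad\cP\asymp_N\frac{\Lambda^{\frac{N-1}4}}{L(1,\Ad)^{1/2}}=\Lambda^{\frac{N-1}4+o(1)}.$$
As $r\to\infty$, every point at which $|F_f|$ is maximal lies within distance $o(1/r)$ of the finite subset of $X$ defined by the vectors $\eta\in L_0$ with $Q(\eta)=1$.
\end{theorem}

We deduce this from Theorem \ref{pointwise-thm}, which evaluates $F_f$ at every point of $X$ with the same error term. It shows that $F_f$ has a peak, shaped like the spherical function, at each primitive vector of small positive norm $n$. The height of this peak is $\cP\, b(n)$, where $b$ is given in terms of the Hecke eigenvalues $\lambda(n)$ of $f$ by
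\begin{equation}\label{b-def}
b(n)=n^{-k/2}\prod_{\ell\mid n}(1+\ell^{-k})^{-1}\sum_{d^2\mid n}\mu(d)d^{-k}\lambda(n/d^2).
\end{equation}
The letter $\ell$ always denotes a prime.

\subsection*{The $L^p$ norms of the lift}
A peak of height $r^{(N-1)/2}$ and width $1/r$ forces the $L^p$ norm to grow once $p$ exceeds
$$p_0=\frac{2(N+1)}{N-1}.$$
Our second result says that the peaks are the only source of power growth, for every $p$. Let $\varphi(|x|)$ be the mean of $e^{ix\cdot\xi}$ over the unit vectors $\xi\in\R^{N+1}$, and put
\begin{equation}\label{Z-def}
J_p=\int_{\R^{N+1}}|\varphi(|x|)|^p\,dx,\qquad\varrho(n)=\frac{(2n)^k}{\zeta(k+1)}\prod_{\ell\mid n}(1+\ell^{-k}),\qquad Z_f(p)=\sum_{n\ge1}\varrho(n)|b(n)|^p.
\end{equation}

\begin{theorem}\label{Lp-thm}
\begin{enumerate}
\item For $2\le p\le p_0$ we have $\|F_f\|_p\ll_{N,\epsilon}r^\epsilon\|F_f\|_2$.
\item For $p_0<p<\infty$ we have $1\ll_N Z_f(p)\ll_{N,\epsilon}r^\epsilon$, and there is $\delta=\delta(N,p)>0$ such that
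$$\frac{\|F_f\|_p}{\|F_f\|_2}=\big(J_pZ_f(p)\big)^{1/p}\,\cP\,r^{-(N+1)/p}\big(1+O_{N,p}(r^{-\delta})\big).$$
\end{enumerate}
\end{theorem}

Together, the two theorems give
$$\frac{\|F_f\|_p}{\|F_f\|_2}=r^{\max\left(0,\ \frac{N-1}2-\frac{N+1}p\right)+o(1)}\qquad(2\le p\le\infty).$$
These are the exponents in Bourgain's conjecture \cite{Bou} for eigenfunctions on the square torus of dimension $N+1$. For $2<p\le p_0$ we obtain the exponent, but not an asymptotic formula.

\subsection*{The Petersson norm of the lift}
The constants above require the exact value of $\|F_f\|_2$. Let $\|f\|^2$ be the integral of $|f(u+iv)|^2v^{-2}\,du\,dv$ over a fundamental domain of $\SL_2(\Z)$.

\begin{theorem}\label{norm-thm}
We have
$$\|F_f\|_2^2=\frac{L(k,\Ad)}{\zeta(k+1)\zeta(2k)}\cdot\frac{\Gamma(k)}{8(2\pi)^k\Gamma(2k)}\cosh\Big(\frac{\pi r}2\Big)|\Gamma(k+ir)|^2\,\|f\|^2.$$
\end{theorem}

\begin{remark}
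The quotient of $L$-values was found in \cite[Theorem 1.1]{MNP}. Our archimedean factor, however, differs from the one in the arXiv version of that paper by a constant multiple of $\prod_{l=1}^{k/2}(r^2+(2l-1)^2)$. The discrepancy appears to come from \cite[Section 4.1]{MNP}, where the doubled Schwartz function is taken to be invariant under rotations mixing the two copies of the quadratic space. This holds for its Gaussian factor but not for its polynomial factor. We therefore give an independent proof, by the Rankin--Selberg method that is familiar for holomorphic lifts (cf.\ \cite{KoSk}). The bounds (\ref{MNP-bound}) are true in any case, by Theorem \ref{sup-thm}.
\end{remark}

\subsection*{The method}
Up to a divisor sum, the Fourier coefficients of $F_f$ depend only on the length of the frequency. The circle method therefore writes $F_f$, on a horosphere, as the integral of a Jacobi theta function against an additively twisted sum of the $\lambda(m)$. The $K$-Bessel weight in this sum is itself the kernel of the Voronoi formula for $f$. As a result the dual sum has at most one significant term on each major arc, and these terms reassemble into spherical functions. On the minor arcs Parseval's identity suffices. This gives Theorem \ref{sup-thm}.

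For the bound at $p_0$ we sort the arcs by their height in the modular surface and interpolate between a second and a fourth moment. The fourth moment involves a Siegel theta series of degree three, whose size is governed by a Lagrangian sublattice of $(\Z^2)^4$. We classify these sublattices into three types and estimate each type separately.

The use of the circle method and interpolation for exponential sums over lattice spheres goes back to Bourgain \cite{Bou}; see also \cite{MSW}. Theta sums are bounded through heights on Siegel modular varieties in \cite{CF,MW}. A different use of theta functions in the sup-norm problem is due to Khayutin, Nelson and Steiner \cite{KS,KNS}.

\subsection*{Outline of the paper}
Section \ref{forms-sec} sets up notation and collects standard facts, and Section \ref{norm-sec} proves Theorem \ref{norm-thm}. The circle method expansion and the estimates for its archimedean weight are in Section \ref{circle-sec}. We prove Theorem \ref{sup-thm} in Section \ref{sup-sec} and Theorem \ref{Lp-thm} in Section \ref{Lp-sec}.

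\section{Classical automorphic forms}\label{forms-sec}
We write $e(t)=\exp(2\pi it)$. Implied constants may depend on $N$, $\epsilon$ and $p$, but never on $f$. The notation $A\lesssim B$ means that $A\ll_\epsilon r^\epsilon B$ for all $\epsilon>0$, and a quantity is \emph{negligible} if it is $O_A(r^{-A})$ for all $A$. Up to scalars there are finitely many $f$ with bounded $r$, so in all estimates we may take $r$ large.

\subsection{Lattices and hyperbolic space}
Let $L$ be a positive definite even unimodular lattice of rank $N=2k$, with bilinear form $(\cdot,\cdot)$ and $q(x)=(x,x)/2$. Thus $4\mid k$. We give $L_\R$ the measure for which $L$ has covolume one. The theta series of $L$ is a modular form of weight $k$, so
\begin{equation}\label{rep-numbers}
r_L(m):=\#\{\mu\in L:q(\mu)=m\}=\frac{(2\pi)^k}{\Gamma(k)\zeta(k)}\sum_{d\mid m}d^{k-1}+O(m^{k/2})\ll m^{k-1}\qquad(m\ge1).
\end{equation}
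Put $L_0=\Z\oplus L\oplus\Z$ and $Q(A,\nu,C)=AC-q(\nu)$. Hyperbolic space is $H_N=\{(x,y):x\in L_\R,\ y>0\}$, with
\begin{equation}\label{distance}
\cosh\dist\big((x,y),(x',y')\big)=1+\frac{q(x-x')+(y-y')^2}{2yy'}.
\end{equation}
We identify $(x,y)$ with the ray through $(y^2+q(x),x,1)$ in the cone $\{Q>0,\ C>0\}$. Let $\Gamma$ be the group of automorphisms of $L_0$ preserving this cone, and let $X=\Gamma\backslash H_N$.

Let $\mathcal V$ be the set of lattice vectors in the cone, and $\mathcal V_n$ the set of primitive ones with $Q=n$. A vector $\eta=(A,\nu,C)\in\mathcal V$ defines the point $z_\eta=(\nu/C,\sqrt{Q(\eta)}/C)$. Each $\mathcal V_n$ consists of finitely many $\Gamma$-orbits. Since $L_0$ is alone in its genus, Siegel's mass formula \cite{Si,We} gives
\begin{equation}\label{mass}
\frac1{\vol(X)}\sum_{\eta\in\Gamma\backslash\mathcal V_n}\frac1{|\Gamma_\eta|}=\varrho(n).
\end{equation}
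Indeed, the measure on the cone is $(2Q)^k\,dQ\,d\!\vol$, and the density of primitive representations of $n$ by the split lattice $L_0\otimes\Z_\ell$ is $1-\ell^{-k-1}$, multiplied by $1+\ell^{-k}$ if $\ell\mid n$.

For $\eta\in\mathcal V_n$ with $n\le r$, let $\mathcal B_\eta$ be the open ball about $z_\eta$ of radius $1/(10\sqrt{rn})$. These balls are disjoint. For if $\eta\in\mathcal V_n$ and $\eta'\in\mathcal V_{n'}$ are distinct, then $2\sqrt{nn'}\cosh\dist(z_\eta,z_{\eta'})$ is an integer, so $\sinh\dist(z_\eta,z_{\eta'})\ge1/(2\sqrt{nn'})$, while the sum of the radii is at most $1/(5\sqrt{nn'})$.

\subsection{The lifting}
Write $f(u+iv)=\sum_{n\ne0}c(n)W_{0,ir/2}(4\pi|n|v)e(nu)$. Then $c(n)=c(1)\lambda(n)|n|^{-1/2}$, where $\lambda(n)$ is real and $\lambda(-n)=\iota\lambda(n)$, with $\iota=\pm1$ the parity of $f$. With $\mathsf d$ the divisor function, we have
\begin{equation}\label{hecke}
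|\lambda(n)|\le\mathsf d(n)n^{7/64}\ll n^{1/4},\qquad\sum_{1\le n\le x}\lambda(n)^4\ll x(xr)^\epsilon,\qquad L(1,\Ad)=r^{o(1)}.
\end{equation}
The first bound is from \cite[Appendix 2]{Ki}, and it implies $L(k,\Ad)\asymp1$. The second follows from $\lambda(n)^2=\sum_{d\mid n}\lambda(d^2)$ and the uniform Rankin--Selberg bound on $\GL_3$ \cite{Br,Li}, applied to the adjoint lift of $f$. The third is from \cite{Iw,HL}.

The lift is the cusp form on $X$ given by \cite[Theorems 3.1 and 3.3]{LNP}
\begin{equation}\label{fourier}
F_f(x,y)=c(-1)\sum_{0\ne\mu\in L}A(\mu)y^kK_{ir}\big(4\pi y\sqrt{q(\mu)}\big)e((\mu,x)),\qquad A(\mu)=\sum_{d:\ \mu\in dL}d^{k-1}\lambda\Big(\frac{q(\mu)}{d^2}\Big).
\end{equation}
Every cusp of $X$ comes from a decomposition $L_0=\Z\oplus L'\oplus\Z$, and the expansion there is (\ref{fourier}) with $L'$ in place of $L$ (\cite[Section 3.3]{LNP}, \cite[Section 5.1]{MNP}). For some fixed $y_0>0$, the finitely many Siegel sets $(L'_\R/L')\times[y_0,\infty)$ cover $X$. As $L$ is arbitrary, it suffices to prove our estimates for $y\ge y_0$.

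Put $\fa(n)=\sum_{l\ge1}\lambda(nl^2)(nl^2)^{-k/2}$. If $\alpha^{\pm1}$ are the Satake parameters at $\ell$ and $\lambda_m=(\alpha^{m+1}-\alpha^{-m-1})/(\alpha-\alpha^{-1})$, then
$$\sum_{l\ge0}\lambda_{m+2l}U^l=\frac{\lambda_m-U\lambda_{m-2}}{(1-\alpha^2U)(1-\alpha^{-2}U)}.$$
Taking $U=\ell^{-k}$, and using (\ref{hecke}) for the inequalities, we obtain
\begin{equation}\label{ab}
\fa(1)=\frac{L(k,\Ad)}{\zeta(2k)},\qquad\fa(n)=\fa(1)b(n),\qquad|b(n)|\le\mathsf d(n)n^{7/64-k/2}\le n^{-1/2}.
\end{equation}

\subsection{Bessel functions and spherical functions}
For $\xi>0$ put
$$j(\xi)=\frac{\pi i}{\sinh(\pi r/2)}\big(J_{ir}(4\pi\sqrt\xi)-J_{-ir}(4\pi\sqrt\xi)\big),\qquad j(-\xi)=4\cosh(\pi r/2)K_{ir}(4\pi\sqrt\xi).$$
The function $j$ is real, and the power series show that $j(\xi)=|\xi|^{ir/2}j_+(\xi)+|\xi|^{-ir/2}j_-(\xi)$ on $\R^\times$, with $j_\pm$ entire. The standard uniform estimates (\cite[7.13.2]{Er}, \cite[Proposition 9]{HM}) give, for some $c>0$,
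\begin{equation}\label{j-bound}
j(\xi)\ll\big(|16\pi^2\xi+r^2|+r^{4/3}\big)^{-1/4}\quad(\xi\ne0),\qquad j(-\xi)\ll e^{-c\sqrt\xi}\quad(\xi\ge r^2/4).
\end{equation}
It is convenient to work with the following multiple of $F_f$:
\begin{equation}\label{Psi}
\Psi(x,y)=r^{1/2-k}y^k\sum_{d\ge1}d^{k-1}\sum_{0\ne\mu\in L}\lambda(q(\mu))\,j(-d^2y^2q(\mu))\,e((\mu,dx)).
\end{equation}
From $\int_0^\infty K_{ir}(y)^2y^{2k-1}dy=2^{2k-3}\Gamma(k)^2|\Gamma(k+ir)|^2/\Gamma(2k)$ we get
\begin{equation}\label{I-int}
\int_{L_\R}j(-q(\mu))^2d\mu=\frac{2(2\pi)^k}{\Gamma(k)}\int_0^\infty j(-y^2)^2y^{2k}\frac{dy}y=\frac{4\Gamma(k)\cosh^2(\pi r/2)}{(2\pi)^k\Gamma(2k)}|\Gamma(k+ir)|^2=\cI.
\end{equation}

The spherical function $\varphi_r(t)$ is the mean of $(\cosh t+\xi_1\sinh t)^{-k+ir}$ over the unit vectors $\xi\in\R^{N+1}$. We have $|\varphi_r|\le\varphi_r(0)=1$, and for bounded $t\ge0$
\begin{equation}\label{sph}
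\varphi_r(t)\ll(1+rt)^{-k},\qquad\varphi_r(t)=\varphi(rt)+O(t+rt^2).
\end{equation}
The first estimate is stationary phase \cite[Theorem 1.3]{Ma}, and the second follows by expanding the integrand. We also need the addition formula
\begin{equation}\label{addition}
(yy')^k\int_{L_\R}j(-y^2q(\mu))\,j(-y'^2q(\mu))\,e((\mu,x-x'))\,d\mu=\cI\,\varphi_r(\dist(z,z')),
\end{equation}
where $z=(x,y)$ and $z'=(x',y')$. To see this, let $P_z(\xi)=y/(y^2+q(x-\xi))$ be the Poisson kernel. By \cite[Chapter IV, Lemma 4.4]{He}, $\varphi_r(\dist(z,z'))$ is a constant times the inner product of $P_z^{k+ir}$ and $P_{z'}^{k+ir}$ in $L^2(L_\R)$. The Fourier transform of $P_z^{k+ir}$ is a constant times $q(\mu)^{ir/2}y^kj(-y^2q(\mu))e((\mu,x))$. Plancherel's theorem now gives (\ref{addition}) up to a constant, which is fixed by (\ref{I-int}).

\section{Petersson norm of the lift}\label{norm-sec}
\begin{proposition}\label{norm-prop}
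We have
$$\|\Psi\|_2^2=r^{1-2k}\cI\,\frac{L(1,\Ad)L(k,\Ad)}{\zeta(k+1)\zeta(2k)}=r^{o(1)}.$$
\end{proposition}
\begin{proof}
The Eisenstein series $\sum_{\Gamma_\infty\backslash\Gamma}y(\gamma z)^s$ has residue $V/\vol(X)$ at $s=2k$, where $V$ is the volume of the cross-section $y=1$ of the cusp. Unfolding it against $|\Psi|^2$ gives
$$\|\Psi\|_2^2=r^{1-2k}\int_0^\infty j(-y^2)^2y^{2k}\frac{dy}y\cdot\Res_{s=2k}\sum_{\mu\ne0}A(\mu)^2q(\mu)^{-s/2}.$$
Put $s=2(k-1+w)$. Expand $A(\mu)^2$, and write the two divisors as $ga$ and $gb$ with $a,b$ coprime. The Dirichlet series becomes
$$\zeta(2w)\sum_{\gcd(a,b)=1}(ab)^{1-k-2w}\sum_{m\ge1}r_L(m)\lambda(a^2m)\lambda(b^2m)m^{1-k-w}.$$
The error term in (\ref{rep-numbers}) contributes a series that converges absolutely near $w=1$. The main term contributes $(2\pi)^k/(\Gamma(k)\zeta(k))$ times an Euler product. With $t=\ell^{-w}$, $\eta=\ell^{1-k}$ and $U=\eta t^2$, its factor at $\ell$ is
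$$Z_\ell=\frac1{1-t^2}\sum_{m\ge0}\frac{1-\eta^{m+1}}{1-\eta}\,t^m\lambda_m\Big(\lambda_m+2\sum_{l\ge1}U^l\lambda_{m+2l}\Big).$$
For a function $\phi$ of $\alpha$, write $[\phi]=(\phi(\alpha)-\phi(\alpha^{-1}))/(\alpha-\alpha^{-1})$, interpreted by continuity if $\alpha^2=1$. The expression in large parentheses equals $[\alpha^{m+1}(1+\alpha^2U)/(1-\alpha^2U)]$, and
$$\sum_{m\ge0}\frac{1-\eta^{m+1}}{1-\eta}\lambda_m(\alpha t)^m=\frac{1-\alpha^2U}{(1-t)(1-\eta t)(1-\alpha^2t)(1-\alpha^2\eta t)}.$$
Hence
\begin{align*}
Z_\ell&=\frac1{(1-t^2)(1-t)(1-\eta t)}\Big[\frac{\alpha(1+\alpha^2U)}{(1-\alpha^2t)(1-\alpha^2\eta t)}\Big]\\
&=\frac{(1-U)(1+t)(1+\eta t)}{(1-t^2)(1-t)(1-\eta t)\prod_\pm(1-\alpha^{\pm2}t)(1-\alpha^{\pm2}\eta t)},
\end{align*}
and so
$$\prod_\ell Z_\ell=\frac{\zeta(w)\zeta(w+k-1)L(w,\Ad)L(w+k-1,\Ad)}{\zeta(2w+k-1)\zeta(2w+2k-2)}.$$
The residue in $s$ is twice the residue at $w=1$. The result follows from (\ref{I-int}) and (\ref{hecke}).
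\end{proof}

Theorem \ref{norm-thm} follows from this proposition, the relation $4\cosh(\pi r/2)F_f=c(-1)r^{k-1/2}\Psi$, and the classical formula $2|c(1)|^2L(1,\Ad)=\cosh(\pi r/2)\|f\|^2$.

\section{A circle method expansion of the lift}\label{circle-sec}
\subsection{The Voronoi formula}
We use the Voronoi formula in its representation theoretic form. Let $\cK=|t|^{ir/2}\mathcal S(\R)+|t|^{-ir/2}\mathcal S(\R)$, where $\mathcal S(\R)$ is the Schwartz space. This is the Kirillov model of the smooth principal series generated by $f$; it is obtained from the line model by taking Fourier transforms and multiplying by $|t|^{ir/2}$. The elements $\mat1\beta01$, $\mat a00{1/a}$ and $\mat0{-1}10$ of $\SL_2(\R)$ send $g\in\cK$ to
$$e(\beta t)g(t),\qquad|a|g(a^2t),\qquad\cH g(t)=\int_\R g(t')j(tt')\,dt'$$
respectively (see \cite{CPS,BaMa} and the discussion in \cite{Qi}). The spherical vector is $K_{ir/2}(2\pi|t|)$, so the automorphy of $f$ says that the functional $g\mapsto\sum_{m\ne0}\lambda(m)g(m)$ is $\SL_2(\Z)$-invariant. For $c\ne0$ we have
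\begin{equation}\label{bruhat}
\mat\alpha*c{\alpha'}=\mat1{\alpha/c}01\mat{1/c}00c\mat0{-1}10\mat1{\alpha'/c}01.
\end{equation}
Thus, for $c\ge1$, $\alpha\alpha'\equiv1\pmod c$ and $g\in\cK$,
\begin{equation}\label{voronoi}
\sum_{m\ne0}\lambda(m)e(m\alpha'/c)g(m)=\frac\iota c\sum_{n\ne0}\lambda(n)e(n\alpha/c)\,\cH g(-n/c^2).
\end{equation}

The group law also gives an analogue of Weber's exponential integral. Let $\phi\in C_c^\infty(\R)$, with $\phi(t)=\int\hat\phi(\beta)e(\beta t)d\beta$. Then for $\xi,\xi'\ne0$,
\begin{equation}\label{weber}
\int_\R j(\xi t)j(\xi't)\phi(t)\,dt=\int_\R\hat\phi(\beta)\,e\Big(-\frac{\xi+\xi'}\beta\Big)j\Big(\frac{\xi\xi'}{\beta^2}\Big)\frac{d\beta}{|\beta|}.
\end{equation}
Indeed, the left side is the kernel of the operator $g\mapsto\cH(\phi\,\cH g)$ on $C_c^\infty(\R^\times)$. This operator is the integral against $\hat\phi(\beta)$ of the action of $\mat{-1}0\beta{-1}$, so by (\ref{bruhat}) the right side is also its kernel. Both sides converge absolutely and are continuous, by (\ref{j-bound}).

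\subsection{The expansion}
Fix a real $\omega\in C_c^\infty((-\frac12,\frac12))$ with $\omega(t)=e^{2\pi t}$ for $0\le t\le\frac14$, and put
$$S_y(u)=\frac y{\sqrt r}\sum_{m\ne0}\lambda(m)j(-my^2)\,\omega(my^2/r^2)\,e(-mu).$$
Given $y\ge y_0$, let $R=r/y$. Let $\Omega$ be the set of pairs $\varpi=(d,u)$, where $d$ is an integer with $1\le d\le R/\sqrt2$ and $u\in\R/\Z$. We give it the measure $d\varpi=(R/d)^2du$. To $\varpi$ we attach $\tau=u+i(d/R)^2$ and
$$S(\varpi)=S_{dy}(u),\qquad\vartheta(\varpi,x)=(\im\tau)^{k/2}\sum_{\mu\in L}e\big(\tau q(\mu)+(\mu,dx)\big),\qquad\hgt(\varpi)=\max_{\gamma\in\SL_2(\Z)}\im\gamma\tau.$$
Then
\begin{equation}\label{expansion}
\Psi(x,y)=\frac1R\int_\Omega S(\varpi)\vartheta(\varpi,x)\,d\varpi+O(e^{-c(r+y)}).
\end{equation}
Indeed, integrating over $u$ gives the series (\ref{Psi}) with each term multiplied by $\omega(t)e^{-2\pi t}$, where $t=d^2q(\mu)/R^2$. Only the terms with $t>1/4$ are changed, and (\ref{j-bound}) applies to them.

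We now describe $\Omega$ as seen from the rational cusps. Let $\gamma=\mat\alpha*c{\alpha'}\in\SL_2(\Z)$ with $c\ge1$, and put
\begin{equation}\label{chart}
C=cd,\qquad a=\alpha d,\qquad u=-\alpha'/c+B(d/R)^2.
\end{equation}
We call $(C,a\bmod C,B)$ the \emph{coordinates} of $\varpi$ attached to $\gamma$. They determine $\varpi$, since $d=\gcd(C,a)$, and we have $d\varpi=dB$. With $\lB=|B+i|$, put
$$E=(\im\gamma\tau)^{-1/2}=C\lB/R.$$

\begin{lemma}\label{chart-lem}
In these coordinates $S(\varpi)=\iota T(C,a,B)$, where
$$T(C,a,B)=\frac1{Cy}\sum_{n\ne0}\lambda(n)e\Big(\frac{an}C\Big)\Phi_B\Big(\frac n{C^2y^2}\Big),\qquad\Phi_B(\xi)=r^{3/2}\int_\R j(-r^2t)j(-r^2\xi t)\omega(t)e(-Bt)\,dt.$$
Moreover,
$$\vartheta(\varpi,x)=(CR)^{-k}\sum_{\nu\in L}e\Big(\frac{aq(\nu)}C\Big)G_B\Big(x-\frac\nu C\Big),\qquad G_B(x)=\int_{L_\R}e\Big(\frac{B+i}{R^2}q(\mu)+(\mu,x)\Big)d\mu,$$
and $(CR)^{-k}|G_B(x-\nu/C)|=E^{-k}\exp(-2\pi q(Cx-\nu)/E^2)$.
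\end{lemma}
\begin{proof}
The first formula is (\ref{voronoi}), applied to $g(t)=j(-td^2y^2)\omega(td^2/R^2)e(-Btd^2/R^2)$. The second is Poisson summation in the classes modulo $cL$. Since $L$ is split at every prime, the Gauss sum is
$$\sum_{\mu\in L/cL}e\Big(\frac{-\alpha'q(\mu)+(\mu,\nu)}c\Big)=c^ke\Big(\frac{\alpha q(\nu)}c\Big).$$
Finally, $G_B(x)=\zeta^{-k}e(-q(x)/\zeta)$ with $\zeta=(B+i)/R^2$.
\end{proof}

Since $\im\tau\le1/2$ and $\hgt(\varpi)\ge\sqrt3/2$, the height is attained by some $\gamma$ with $c\ge1$. In the corresponding coordinates $E=\hgt(\varpi)^{-1/2}\ll1$. The condition $E\le h^{-1/2}$ forces $C\le Rh^{-1/2}$ and $|B|\le Rh^{-1/2}/C$. We conclude that
\begin{equation}\label{height}
\hgt(\varpi)\le R^2,\qquad\vartheta(\varpi,x)\ll\hgt(\varpi)^{k/2},\qquad\int_{\hgt\ge h}d\varpi\le\sum_CC\int_{E\le h^{-1/2}}dB\le\frac{2R^2}h.
\end{equation}

\subsection{The archimedean estimates}
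\begin{lemma}\label{Phi-lem}
Put $\delta_B=\lB/r+\lB^2/r^2$.
\begin{enumerate}
\item For every integer $A\ge0$ we have $\Phi_B(\xi)\ll_Ar^{3/2}(\delta_B/|\xi-1|)^A$.
\item For $\xi>0$ we have $\Phi_B(\xi)\ll(r/\lB)^{1/2}\xi^{-1/4}$.
\item If $|B|\le r^{O(1)}$ and $\mathcal W=\{\xi:|\xi-1|\le r^\epsilon\delta_B\}$, then $\int_{\mathcal W}|\Phi_B|^4\ll r^{O(\epsilon)}\delta_B^{-1}$ and $\int_{\mathcal W}|\Phi_B|^2\ll r^{O(\epsilon)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\fd=t\,d/dt$, $J(t)=j(-r^2t)$, $\tilde J=r^{-1}\fd J$ and $\mathcal D=(4\pi^2r^2t)^{-1}(\fd^2+r^2/4)$. By Bessel's equation, $J(\xi t)$ is an eigenfunction of $\mathcal D$ with eigenvalue $\xi$. The operator $\mathcal D$ preserves $\cK$, and integration by parts gives
$$\int_\R\mathcal Dg(t)J(\xi t)\,dt=\xi\int_\R g(t)J(\xi t)\,dt\qquad(g\in\cK).$$
The boundary terms at $0$ cancel, because the coefficients of $|t|^{\pm ir/2}$ are the same on both sides of $0$. For smooth $\phi$ one computes
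\begin{align*}
4\pi^2r^2(\mathcal D-1)(\phi J)&=2r\phi'\tilde J+(t\phi')'J,\\
4\pi^2r^2(\mathcal D-1)(\phi\tilde J)&=r\big(4\pi^2\phi+(8\pi^2t-\tfrac12)\phi'\big)J+(t\phi')'\tilde J.
\end{align*}
For $|t|\le1$ we have $J\ll1$ and $\fd^2J\ll r^2$, hence $\tilde J\ll1$ by Landau's inequality. Taking $\phi(t)=\omega(t)e(-Bt)$ and iterating, we get $(\mathcal D-1)^A(\phi J)\ll_A\delta_B^A$. This proves part 1.

By (\ref{weber}) and (\ref{j-bound}),
\begin{align*}
|\Phi_B(\xi)|&\le r^{3/2}\int_\R|\hat\omega(\beta+B)|\,|j(r^4\xi/\beta^2)|\frac{d\beta}{|\beta|}\\
&\ll r^{1/2}\int_\R\frac{|\hat\omega(\beta+B)|}{|\beta|^{1/2}}\Big(\big|16\pi^2\xi+\beta^2r^{-2}\big|+\beta^2r^{-8/3}\Big)^{-1/4}d\beta.
\end{align*}
Part 2 follows at once. If $r^\epsilon\delta_B\le1/2$, then $\delta_B\asymp\lB/r$, and part 2 gives the fourth moment in part 3. Otherwise $\delta_B\ll r^\epsilon\lB^2/r^2$. The last factor of the integrand has $L^4(\mathcal W)$ norm $\ll\log(2+r^{O(1)}\beta^{-2})$, so Minkowski's inequality gives $\int_{\mathcal W}|\Phi_B|^4\lesssim r^2/\lB^2$, which suffices. The second moment follows by Cauchy--Schwarz.
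\end{proof}

\subsection{Mean values}
For $y_0\le Y\le r$, we write $\Av$ for integration over $Y\le y\le2Y$ against $dy/y$. Put
$$\sigma(C,B)=\Big(\frac1C\sum_{a\bmod C}|T(C,a,B)|^2\Big)^{1/2}.$$
This depends on $y$. So do $R$ and $E$, but they vary only by a factor $2$, and after averaging we evaluate them at $y=Y$.

\begin{lemma}\label{sigma-lem}
If $C,|B|\le r^{O(1)}$, then
$$\Av\,\sigma(C,B)^2\lesssim Y(1+E)^2,\qquad\Av\,\sigma(C,B)^4\lesssim Y^2(1+E)^4(1+E^{-1}).$$
\end{lemma}
\begin{proof}
Put $\Delta=\delta_BC^2Y^2=ECY+E^2$. By part 1 of Lemma \ref{Phi-lem}, we may restrict the sum defining $T$ to $n/(Cy)^2\in\mathcal W$, with a negligible error. This is an interval of $n$ of length $O(r^\epsilon\Delta)$. Let $\Sigma_s$ be the sum of $|\lambda(n)\Phi_B(n/C^2y^2)|^s$ over it. Up to factors $r^{O(\epsilon)}$ and negligible errors, orthogonality and Cauchy--Schwarz give
$$\sigma^2\ll(1+\Delta/C)(CY)^{-2}\Sigma_2,\qquad\Sigma_2^2\ll(1+\Delta)\Sigma_4.$$
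Substituting $\xi=n/(Cy)^2$ and using (\ref{hecke}), we have for $s=2,4$
$$\Av\,\Sigma_s\le\int_{\mathcal W}|\Phi_B(\xi)|^s\sum_{1\le n\le4C^2Y^2|\xi|}|\lambda(n)|^s\frac{d\xi}{|\xi|}\lesssim C^2Y^2\int_{\mathcal W}|\Phi_B|^s.$$
By part 3 of Lemma \ref{Phi-lem}, $\Av\,\sigma^2\lesssim1+\Delta/C$ and $\Av\,\sigma^4\lesssim(1+\Delta/C)^2(1+\Delta^{-1})$. Finally, $1+\Delta/C\ll Y(1+E)^2$ and $\Delta\gg E$.
\end{proof}

\begin{lemma}\label{parseval-lem}
For every $y\ge y_0$ we have $\int_\Omega|S|^2d\varpi\lesssim r^2$. For every $d\ge1$ we have $\Av\,\|S_{dy}\|_{L^2(\R/\Z)}^4\lesssim1$.
\end{lemma}
\begin{proof}
By Parseval, Cauchy--Schwarz and (\ref{hecke}),
\begin{equation}\label{parseval}
\|S_y\|_{L^2}^4\lesssim y^2\sum_{0<|m|\le r^2/y^2}j(my^2)^4.
\end{equation}
By (\ref{j-bound}) the sum is $\lesssim r^{-4/3}+y^{-2}$. In particular $\|S_y\|_{L^2}^2\lesssim y$, and so $\int_\Omega|S|^2d\varpi\lesssim\sum_{d\le R}(R/d)^2\,d\cdot y\lesssim r^2$. The same bound (\ref{j-bound}) shows that the integral of $j(my^2)^4\,dy/y$ over any dyadic interval is $\lesssim r^{-2}$. Inserting this in (\ref{parseval}) gives the second claim.
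\end{proof}

\section{The sup-norm}\label{sup-sec}
\subsection{A pointwise formula}
Define a function $M_f$ on $X$ by
$$M_f(z)=\begin{cases}b(n)\,\varphi_r(\dist(z,z_\eta))&\text{if }z\in\mathcal B_\eta\text{ with }\eta\in\mathcal V_n,\ n\le r,\\0&\text{if $z$ lies in none of these balls.}\end{cases}$$

\begin{theorem}\label{pointwise-thm}
Let $\psi=\iota\Psi/\|\Psi\|_2$, which is an $L^2$-normalized multiple of $F_f$. Uniformly for $z\in X$,
$$\psi(z)=\cP M_f(z)+O(r^{(k+1)/2+\epsilon}).$$
\end{theorem}
\begin{proof}
Let $z=(x,y)$ with $y\ge y_0$. Put $P=r^{1/2-\epsilon}$ and $E_0=P/r$. In (\ref{expansion}), we call the set $\hgt\ge E_0^{-2}$ the major arcs and its complement the minor arcs.

\medskip\noindent{\bf The minor arcs.} By (\ref{height}), Lemma \ref{parseval-lem} and Cauchy--Schwarz, the set $h\le\hgt<2h$ contributes
$$\lesssim R^{-1}h^{k/2}(R^2/h)^{1/2}r=rh^{(k-1)/2}.$$
Summing over dyadic $h\le E_0^{-2}=r^{1+2\epsilon}$ gives $O(r^{(k+1)/2+O(\epsilon)})$.

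\medskip\noindent{\bf The major arcs.} A point of height greater than $1$ has exactly one set of coordinates with $E<1$. The condition $E\le E_0$ forces $C\le P/y\le R/\sqrt2$, so every triple with $E\le E_0$ comes from $\Omega$. The major arcs therefore contribute
\begin{equation}\label{major}
\frac\iota R\sum_{C\le P/y}\ \sum_{a\bmod C}\int_{E\le E_0}T(C,a,B)\,\vartheta(\varpi,x)\,dB.
\end{equation}
Insert the two series of Lemma \ref{chart-lem}, and let $c_0=\min(1,y_0^2)/4$. We have $\delta_BC^2y^2=ECy+E^2\le2r^{-2\epsilon}$ and $E\le r^{-1/2}$. By part 1 of Lemma \ref{Phi-lem} and the Gaussian decay of $G_B$, we may discard, with a negligible error, all pairs $(n,\nu)$ except those with
\begin{equation}\label{near}
|n-C^2y^2|<c_0,\qquad q(Cx-\nu)<c_0.
\end{equation}
For each $C$ there is at most one such pair. It satisfies $n\asymp C^2y^2$ and $n>0$, and the point $z'=(\nu/C,\sqrt n/C)$ is at bounded distance from $z$. The sum over $a$ equals $C$ if $C\mid n+q(\nu)$, and vanishes otherwise. In the first case the term of (\ref{major}) indexed by $C$ is
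\begin{equation}\label{one-term}
\frac{\iota\lambda(n)}r(CR)^{-k}\int_{E\le E_0}\Phi_B\Big(\frac n{C^2y^2}\Big)G_B\Big(x-\frac\nu C\Big)dB.
\end{equation}

We extend this integral to $\R$. By part 2 of Lemma \ref{Phi-lem}, the factor $\Phi_B$ is $\ll(Cy/E)^{1/2}$. The set of $B$ with $E\le E_1$ has measure at most $2E_1r/(Cy)$. Summing over dyadic $E_1\ge E_0$, we find that the error is
$$\ll|\lambda(n)|(Cy)^{-1/2}E_0^{1/2-k}\ll E_0^{1/2-k}.$$
The total over $C$ is $\ll PE_0^{1/2-k}=r^{k/2+1/4+O(\epsilon)}$, which is acceptable.

By Plancherel's theorem in $B$, the completed integral in (\ref{one-term}) is
$$r^{3/2}\int_{L_\R}j(-y^2q(\mu))\,j\Big(-\frac{nq(\mu)}{C^2}\Big)\,\omega\Big(\frac{q(\mu)}{R^2}\Big)e^{-2\pi q(\mu)/R^2}\,e\big((\mu,x-\nu/C)\big)\,d\mu.$$
By (\ref{j-bound}) the factor $\omega(\cdot)e^{-2\pi(\cdot)}$ can be removed with a negligible error. Then (\ref{addition}) evaluates the integral as $r^{3/2}(y\sqrt n/C)^{-k}\cI\,\varphi_r(\dist(z,z'))$.

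The condition $C\mid n+q(\nu)$ says that $n=Q(\eta)$ for a vector $\eta=(A,\nu,C)\in\mathcal V$, and then $z'=z_\eta$. Let $\mathcal V(z)$ be the set of $\eta\in\mathcal V$ with $C\le P/y$ that satisfy (\ref{near}) with $n=Q(\eta)$. We have shown that
\begin{equation}\label{poincare}
\iota\Psi(z)=r^{1/2-k}\cI\sum_{\eta\in\mathcal V(z)}t(\eta)+O(r^{(k+1)/2+O(\epsilon)}),\qquad t(\eta)=\frac{\lambda(Q(\eta))}{Q(\eta)^{k/2}}\varphi_r(\dist(z,z_\eta)).
\end{equation}

\medskip\noindent{\bf Comparison with $M_f$.} By (\ref{ab}), $\fa(1)M_f(z)=\sum_{\eta\in\mathcal V'(z)}t(\eta)$, where $\mathcal V'(z)$ is the set of positive multiples of $\eta_0$ if $z\in\mathcal B_{\eta_0}$, and is empty if $z$ lies in no ball. Put
$$s(\eta)=Q(\eta)^{1/2}\big(1+r\dist(z,z_\eta)\big),\qquad P_1=r^{1/2-2\epsilon}.$$
On both sets, (\ref{hecke}) and (\ref{sph}) give $t(\eta)\ll s(\eta)^{1/2-k}$. The set $\mathcal V(z)$ has $O(P)$ elements, and $s(l\eta_0)=ls(\eta_0)$ with $s(\eta_0)\ge1$. Hence in both sums the terms with $s(\eta)>P_1$ contribute $O(r^{3/4-k/2+O(\epsilon)})$.

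Now let $\eta=(A,\nu,C)\in\mathcal V$ have $Q(\eta)=n$ and $s(\eta)\le P_1$. Then $n\le P_1^2$ and $\dist(z,z_\eta)\le P_1/(r\sqrt n)$, so $\eta\in\mathcal V'(z)$. By (\ref{distance}) we also have
$$Cy\ll P_1,\qquad n-C^2y^2\ll P_1^2/r,\qquad q(Cx-\nu)\ll P_1^2/r^2,$$
so $\eta\in\mathcal V(z)$. The sum in (\ref{poincare}) is therefore $\fa(1)M_f(z)+O(r^{3/4-k/2+O(\epsilon)})$. Since $r^{1/2-k}\cI\asymp r^{k-1/2}$, this error is acceptable. Finally, Proposition \ref{norm-prop} gives $\|\Psi\|_2=r^{o(1)}$ and $r^{1/2-k}\cI\,\fa(1)/\|\Psi\|_2=\cP$.
\end{proof}

\subsection{Proof of Theorem \ref{sup-thm}}
By (\ref{ab}) we have $|M_f|\le1$, with equality at $z_\eta$ for $\eta=(1,0,1)$. The asymptotic formula follows from Theorem \ref{pointwise-thm}, and the size of $\cP$ follows from (\ref{hecke}). As $k\ge4$, the error term is $o(\cP)$. So $|M_f(z)|=1-o(1)$ at any point $z$ where $|\psi|$ is maximal. Since $|b(n)|\le2^{-1/2}$ for $n\ge2$, such a point lies in $\mathcal B_\eta$ for some $\eta\in\mathcal V_1$, and $t=\dist(z,z_\eta)$ satisfies $|\varphi_r(t)|=1-o(1)$. By (\ref{sph}), $rt$ is bounded and $|\varphi(rt)|=1-o(1)$. As $|\varphi|<1$ away from $0$, we get $rt=o(1)$.\qed

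\section{The $L^p$ norms}\label{Lp-sec}
Let $y_0\le Y\le r$ and $Y\le y\le2Y$. For powers of two $D$ and $h$ with $1\le D\le R$ and $1/2\le h\le R^2$, put
$$\Omega_{D,h}=\{\varpi\in\Omega:D\le d<2D,\ h\le\hgt(\varpi)<2h\},\qquad\Psi_{D,h}(x,y)=\frac1R\int_{\Omega_{D,h}}S(\varpi)\vartheta(\varpi,x)\,d\varpi.$$
The map $u\mapsto-u$ preserves $\Omega_{D,h}$ and conjugates $S$ and $\vartheta$, so $\Psi_{D,h}$ is real. Let $\Psi^0_{D,h}$ be $\Psi_{D,h}$ minus its mean in $x$. Integrals in $x$ are over $L_\R/L$.

\begin{proposition}\label{moment-prop}
We have
$$\Av\int|\Psi^0_{D,h}|^2dx\lesssim Yh^{-1},\qquad\Av\int|\Psi_{D,h}|^4dx\lesssim Y^2h^{k-3/2}.$$
\end{proposition}
The proof occupies the next three subsections.

\subsection{The second moment}
Put $\mathcal M=R^{-2}\int_{\Omega_{D,h}}|S|^2d\varpi$. Using the coordinates in which the height is attained, we have
$$\mathcal M\ll R^{-2}\sum_CC\int_{E\asymp h^{-1/2}}\sigma(C,B)^2dB.$$
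The measure on the right has total mass $O(1/h)$, by (\ref{height}). Hence Lemma \ref{sigma-lem} and Minkowski's inequality give
\begin{equation}\label{M-bound}
\Av\,\mathcal M\lesssim Yh^{-1},\qquad\Av\,\mathcal M^2\lesssim Y^2h^{-3/2}.
\end{equation}
Let $\alpha_d(m)$ be the integral of $S_{dy}(u)e(mu)\,du$ over the $u$ with $(d,u)\in\Omega_{D,h}$. By Bessel's inequality $\sum_{d,m}d^{-2}|\alpha_d(m)|^2\le\mathcal M$, and
$$\Psi^0_{D,h}=\sum_d\frac1d\Big(\frac dR\Big)^{k-1}\sum_{\mu\ne0}\alpha_d(q(\mu))\,e^{-2\pi q(d\mu)/R^2}e((d\mu,x)).$$
A frequency $\mu'\ne0$ has $O(q(\mu')^\epsilon)$ representations as $d\mu$. By Parseval and (\ref{rep-numbers}),
$$\int|\Psi^0_{D,h}|^2dx\ll\sum_{d,m\ge1}\frac{|\alpha_d(m)|^2}{d^2}(d^2m)^\epsilon\Big(\frac{d^2m}{R^2}\Big)^{k-1}e^{-4\pi d^2m/R^2}\lesssim\mathcal M.$$
This proves the first bound of Proposition \ref{moment-prop}.

\subsection{Products of four theta functions}
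Let $\varpi_i=(d_i,u_i)\in\Omega_{D,h}$ for $1\le i\le4$, with $0\le u_i<1$ and associated points $\tau_i$. Let $W_i$ be the lattice $\Z^2$ of row vectors, with the determinant as alternating form and with the norm $|(c,c')|_{\tau_i}=|c\tau_i+c'|(\im\tau_i)^{-1/2}$. It has covolume one. Let $W$ be the orthogonal sum of the $W_i$, and put $w=((0,d_1),\dots,(0,d_4))\in W$.

By a \emph{Lagrangian} we mean a primitive isotropic sublattice $\Pi\subset W$ of rank four, and we write $H(\Pi)$ for its covolume. If the rows of $(\mathsf C\ \mathsf D)$ list the entries $c_i$ and $c_i'$ of a basis of $\Pi$, then
\begin{equation}\label{covol}
H(\Pi)=|\det(\mathsf C\diag(\tau_i)+\mathsf D)|\prod_i(\im\tau_i)^{-1/2},
\end{equation}
because isotropy makes the Hermitian Gram matrix of this basis real.

\begin{lemma}\label{siegel-lem}
There is a Lagrangian $\Pi$ containing $w$ such that $\int\prod_i\vartheta(\varpi_i,x)\,dx\ll H(\Pi)^{-k}$.
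\end{lemma}
\begin{proof}
Choose $U\in\GL_4(\Z)$ whose first three rows span $\{n\in\Z^4:\sum d_in_i=0\}$. Let $Z$ be the upper left $3\times3$ block of $U\diag(\tau_i)\,{}^tU$. Integration in $x$ imposes the condition $\sum d_i\mu_i=0$ on the four frequencies. The integral is therefore $\prod(\im\tau_i)^{k/2}\,\Theta(Z)$, where $\Theta$ is the Siegel theta series of degree three of $L$.

Now $\Theta$ is a modular form of weight $k$ for $\Sp_6(\Z)$, and it is bounded on Siegel's fundamental domain. So $\Theta(Z)\ll|\det(\mathsf C_0Z+\mathsf D_0)|^{-k}$, where $(\mathsf C_0\ \mathsf D_0)$ is the lower half of some element of $\Sp_6(\Z)$. Put $\mathsf C=\diag(\mathsf C_0,0)U$ and $\mathsf D=\diag(\mathsf D_0,1)\,{}^tU^{-1}$. Then $(\mathsf C\ \mathsf D)$ is the lower half of an element of $\Sp_8(\Z)$, so its rows span a Lagrangian $\Pi$. Its last row is proportional to $w$, and the determinant in (\ref{covol}) is $\pm\det(\mathsf C_0Z+\mathsf D_0)$.
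\end{proof}

\begin{lemma}\label{class-lem}
Every Lagrangian $\Pi$ containing $w$ has one of the following properties.
\begin{itemize}
\item[\rm(I)] $H(\Pi)\ge c_1h^{-1/2}R/D$, where $c_1>0$ is an absolute constant.
\item[\rm(II)] After permuting the indices, $\Pi\otimes\Q$ is the graph of an isomorphism $(W_1\oplus W_2)\otimes\Q\to(W_3\oplus W_4)\otimes\Q$.
\item[\rm(III)] There are coordinates $(C_i,a_i,B_i)$ of the $\varpi_i$, with associated quantities $E_i$, and positive integers $t,\kappa,m_1,\dots,m_4$, such that
$$C_i=tm_i,\qquad\kappa\mid t,\qquad\sum_im_ia_i\equiv0\pmod{t/\kappa},\qquad H(\Pi)\ge\kappa\prod_i(m_iE_i)^{1/2}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $\Pi$ meets some $W_i$ non-trivially, say $W_1$. Since $w\in\Pi$, isotropy gives $\Pi=\Z(0,1)\oplus\Pi'$ with $\Pi'\subset W_2\oplus W_3\oplus W_4$. Thus $H(\Pi)=(R/d_1)H(\Pi')$. A shortest vector $e_i$ of $W_i$ has length $\hgt(\varpi_i)^{-1/2}$ and is not proportional to $(0,1)$. Every vector of $W_i$ outside $\Z e_i$ has length at least $h^{1/2}$. As $\Pi'$ contains $((0,d_2),(0,d_3),(0,d_4))$, its vectors of length less than $h^{1/2}$ span a proper subspace. Minkowski's second theorem gives $H(\Pi')\gg h^{-1/2}h^{-1/2}h^{1/2}$, so (I) holds.

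If $\Pi\cap(W_i\oplus W_l)=0$ for some $i\ne l$, then taking orthogonal complements for the alternating form gives the same statement for the other two indices. In this case (II) holds.

In the remaining case, for each $i\ne l$ there is a vector of $\Pi\cap(W_i\oplus W_l)$ with both components non-zero. By isotropy, the three components obtained in $W_i$ are multiples of one primitive vector $e_i=(c_i,\alpha_i')$, and we take $c_i\ge0$. Since $e_i\notin\Pi$, it follows that
$$\Pi_0:=\Pi\cap\bigoplus_i\Z e_i=\Big\{\sum x_ie_i:\sum m_ix_i=0\Big\}$$
for a primitive $m\in\Z^4$ with no zero entry. Choose $\gamma_i\in\SL_2(\Z)$ with rows $f_i=(\alpha_i,*)$ and $e_i$, and put $E_i=|e_i|_{\tau_i}=(\im\gamma_i\tau_i)^{-1/2}$. By isotropy, $\Pi$ is spanned by $\Pi_0$ and a vector $v=\sum(\kappa m_if_i+x_ie_i)$, with $\kappa$ a positive integer. Then (\ref{covol}) gives
$$H(\Pi)=\prod_iE_i\cdot\Big|\sum_im_i(\kappa m_i\gamma_i\tau_i+x_i)\Big|\ge\kappa\prod_iE_i\cdot\sum_i\frac{m_i^2}{E_i^2}\ge\kappa\prod_i(|m_i|E_i)^{1/2}.$$
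With $a_i=\alpha_id_i$ and $C_i=c_id_i$, we have $w=\sum(a_ie_i-C_if_i)$. Since $w\in\Pi$, there is a multiple $t$ of $\kappa$ with $w+(t/\kappa)v\in\Pi_0$. This gives $C_i=tm_i$ and $\sum m_ia_i=-(t/\kappa)\sum m_ix_i$. If $t\ne0$, we may choose the sign of $m$ so that $t$ and all $m_i$ are positive, and (III) holds. If $t=0$, then $E_i=R/d_i$, so $H(\Pi)\gg(R/D)^2$ and (I) holds.
\end{proof}

For Lagrangians of type (II) we need a counting result.

\begin{lemma}\label{graph-lem}
Let $s=4+\epsilon$. Let $K(\varpi_1,\varpi_2;\varpi_3,\varpi_4)$ be the sum of $H(\Pi)^{-s}$ over the Lagrangians $\Pi\ni w$ that are graphs as in {\rm(II)}, with the indices in this order. Uniformly in $\varpi_1,\varpi_2$,
$$\int_{\Omega_{D,h}^2}K\,d\varpi_3\,d\varpi_4\ll r^\epsilon h^4.$$
\end{lemma}
\begin{proof}
For $i=3,4$ choose $\gamma_i$ moving $\tau_i$ into the standard fundamental domain. The map $v\mapsto v\gamma_i^{-1}$ carries $|\cdot|_{\tau_i}$ to $|\cdot|_{\gamma_i\tau_i}$, which is comparable to the norm $(hc^2+c'^2/h)^{1/2}$. It carries $(0,d_i)$ to a vector $w_i'\in\Z^2$. This vector determines $d_i$, and it confines $\tau_i$ modulo $\Z$ to a set of bounded hyperbolic diameter. So the set of $\varpi_i$ that give a prescribed $w_i'$ has measure $O(1)$.

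After we change the sign of $c'$ in $W_3$ and $W_4$, each $\Pi$ becomes the graph of some $g\in\Sp_4(\Q)$, acting on the right. With $w_0=(0,d_1,0,d_2)$, the vector $w_0g$ is integral and determines $(w_3',w_4')$. Let $g_0\in\Sp_4(\R)$ carry the norm of $W_1\oplus W_2$ to the standard one, and let $g_h=\diag(h^{1/2},h^{-1/2},h^{1/2},h^{-1/2})$. Computing the covolume of a graph, we see that our integral is
\begin{equation}\label{graph-sum}
\ll\sum_{g:\ w_0g\in\Z^4}[\Z^4:\Z^4\cap\Z^4g^{-1}]^{-s}\,\phi(g_0^{-1}gg_h),\qquad\text{where }\phi(g)=\det(1+g\,{}^tg)^{-s/2}.
\end{equation}

The $g$ with a given lattice $\Xi=\Z^4g^{-1}$ form a coset $g\,\Sp_4(\Z)$. In Cartan coordinates $t_1\ge t_2\ge0$, we have $\phi\asymp e^{-s(t_1+t_2)}$, and Haar measure is $\ll e^{4t_1+2t_2}dt_1dt_2$. So $\phi$ is integrable on $\Sp_4(\R)$. Also $\phi(gg')\asymp\phi(g)$ for $g'$ in a fixed compact neighbourhood $\mathcal U$ of $1$. Averaging over $\mathcal U$ gives
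$$\sum_{\gamma\in\Sp_4(\Z)}\phi(g_0^{-1}g\gamma g_h)\ll\#\{\gamma\in\Sp_4(\Z):g_h^{-1}\gamma g_h\in\mathcal U\mathcal U^{-1}\}\int\phi\ll h^4,$$
since four entries of such a $\gamma$ are $O(h)$ and the others are $O(1)$.

It remains to sum $[\Z^4:\Xi_0]^{-s}$ over the self-dual lattices $\Xi\ni w_0$, where $\Xi_0=\Z^4\cap\Xi$. Fix the isomorphism class of $A=\Z^4/\Xi_0$, and put $\delta=\gcd(d_1,d_2)$. There are $|A|^3|A[\delta]|$ homomorphisms $\Z^4\to A$ killing $w_0$, so there are at most $|A|^3|A[\delta]|/|{\rm Aut}\,A|$ choices of $\Xi_0$. The dual lattice of $\Xi_0$ is $\Xi_0^\sharp=\Z^4+\Xi$. Hence $\Xi/\Xi_0$ is a complement to $A$ in $\Xi_0^\sharp/\Xi_0$. Since $\Xi_0^\sharp/\Z^4\simeq A$, there are at most $|{\rm End}\,A|$ such complements. The sum is therefore at most
$$\sum_A\frac{|{\rm End}\,A|}{|{\rm Aut}\,A|}\,\frac{|A[\delta]|}{|A|^{1+\epsilon}},$$
taken over finite abelian groups of rank at most four. This is an Euler product, and for an $\ell$-group of rank at most four the first quotient is at most $(1-1/\ell)^{-4}$. The factor at $\ell$ is $1+O(\ell^{-1-\epsilon})$ if $\ell\nmid\delta$, and it is $O_\epsilon(1)$ if $\ell\mid\delta$. The product is thus $O(\delta^\epsilon)$, and (\ref{graph-sum}) is $O(r^\epsilon h^4)$.
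\end{proof}

\subsection{The fourth moment}
For each quadruple choose $\Pi$ as in Lemma \ref{siegel-lem}. Then
$$\int\Psi_{D,h}^4\,dx\ll R^{-4}\int_{\Omega_{D,h}^4}H(\Pi)^{-k}\prod_i|S(\varpi_i)|\,d\varpi_i\le\Sigma_{\rm I}+\Sigma_{\rm II}+\Sigma_{\rm III}.$$
Here $\Sigma_{\rm I}$ is the contribution of the quadruples for which (I) holds, and the others are distributed according to Lemma \ref{class-lem}. In $\Sigma_{\rm II}$ and $\Sigma_{\rm III}$ we therefore have $H(\Pi)\ll r$.

\medskip\noindent{\bf Bounding $\Sigma_{\rm I}$.} We have $R^{-1}\int_{\Omega_{D,h}}|S|\,d\varpi\le R\sum_{D\le d<2D}d^{-2}\|S_{dy}\|_{L^2}$. By Lemma \ref{parseval-lem} and $k\ge4$,
$$\Av\,\Sigma_{\rm I}\lesssim(R/D)^{4-k}h^{k/2}\ll h^{k-3/2}.$$

\medskip\noindent{\bf Bounding $\Sigma_{\rm II}$.} A graph projects injectively to $W_1\oplus W_2$, so $H(\Pi)\ge1$. Hence $H(\Pi)^{-k}\ll r^\epsilon H(\Pi)^{-4-\epsilon}$. The kernel $K$ of Lemma \ref{graph-lem} is symmetric in its two pairs of variables, so Schur's test gives $\Sigma_{\rm II}\lesssim h^4\mathcal M^2$. By (\ref{M-bound}),
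$$\Av\,\Sigma_{\rm II}\lesssim Y^2h^{5/2}\ll Y^2h^{k-3/2}.$$

\medskip\noindent{\bf Bounding $\Sigma_{\rm III}$.} We have $E_i\ge(2h)^{-1/2}\gg1/r$ and $H(\Pi)\ll r$. By (III), all of $m_i$, $E_i$, $C_i$ and $|B_i|$ are therefore at most $r^{O(1)}$. With these restrictions understood,
$$\Sigma_{\rm III}\le R^{-4}\sum_t\sum_{\kappa\mid t}\kappa^{-k}\sum_{m_1,\dots,m_4}\int\sum_{\substack{a_i\bmod tm_i\\ \sum m_ia_i\equiv0\ (t/\kappa)}}\prod_i|T(tm_i,a_i,B_i)|\,(m_iE_i)^{-k/2}dB_i.$$
Write $\sigma_i=\sigma(C_i,B_i)$ and $\hat T_i(\xi)=\sum_{a\bmod C_i}|T(C_i,a,B_i)|e(a\xi)$ for $\xi\in C_i^{-1}\Z/\Z$. By Parseval, $\sum_\xi|\hat T_i(\xi)|^4\le(C_i\sigma_i)^4$. As $l$ runs modulo $t/\kappa$, the fraction $l\kappa m_i/t$ takes each value modulo $1$ at most $m_i$ times. We detect the congruence by additive characters and apply H\"older's inequality:
$$\sum_{\sum m_ia_i\equiv0\ (t/\kappa)}\prod_i|T(C_i,a_i,B_i)|=\frac\kappa t\sum_{l\bmod t/\kappa}\prod_i\hat T_i\Big(\frac{l\kappa m_i}t\Big)\le\frac\kappa t\prod_im_i^{1/4}C_i\sigma_i.$$
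The four variables now separate, and the sum over $\kappa$ converges. We obtain
$$\Sigma_{\rm III}\ll\sum_t\frac1t\Big(\sum_mm^{1/4-k/2}V(tm)\Big)^4,\qquad V(C)=\frac CR\int_{(2h)^{-1/2}\le E\le r^{O(1)}}\sigma(C,B)E^{-k/2}dB.$$
The set of $B$ with $E\le E_1$ has measure at most $2E_1R/C$. By Lemma \ref{sigma-lem}, Minkowski's inequality and $k\ge4$,
$$\big(\Av\,V(C)^4\big)^{1/4}\lesssim Y^{1/2}\sum_{\substack{h^{-1/2}\ll E_1\le r^{O(1)}\\E_1\text{ dyadic}}}E_1^{1-k/2}(1+E_1)(1+E_1^{-1})^{1/4}\lesssim Y^{1/2}h^{k/4-3/8}.$$
The sum over $m$ converges, and the sum over $t$ is $O(\log r)$. Hence $\Av\,\Sigma_{\rm III}\lesssim Y^2h^{k-3/2}$, which completes the proof of Proposition \ref{moment-prop}.\qed

\subsection{Proof of Theorem \ref{Lp-thm}}
\noindent{\bf Part 1.} Put $\beta=2/(N-1)$, so that $p_0=2(1-\beta)+4\beta$ and $\beta(k-3/2)=1-\beta$. Subtracting the mean at most doubles the $L^4$ norm. Proposition \ref{moment-prop} and H\"older's inequality therefore give
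$$\Av\int|\Psi^0_{D,h}|^{p_0}dx\lesssim Y^2h^{-(1-\beta)}h^{\beta(k-3/2)}=Y^2.$$
The function $\Psi$ has mean zero in $x$. By (\ref{expansion}), it is the sum of the $O(\log^2r)$ functions $\Psi^0_{D,h}$, up to an exponentially small error. Thus $\Av\int|\Psi|^{p_0}dx\lesssim Y^2$ for $y_0\le Y\le r$. For $y\ge r$ the set $\Omega$ is empty and $\Psi$ is exponentially small. The invariant measure is a multiple of $y^{-N-1}dx\,dy$, so summing over dyadic $Y$ and over the cusps gives $\|\Psi\|_{p_0}\lesssim1$. By Proposition \ref{norm-prop}, $\|\psi\|_{p_0}\lesssim1$, and part 1 follows.

\medskip\noindent{\bf Part 2.} We first compute $\|M_f\|_p$ for $p\ge p_0$. By (\ref{b-def}), the fourth moment bound in (\ref{hecke}) also holds for $n^{k/2}b(n)$. Since $|b(n)|\le1$ and $p_0\le4$, we have for $x\ge1$
\begin{equation}\label{Z-tail}
\sum_{x\le n<2x}\varrho(n)|b(n)|^p\ll x^{k+1-p_0k/2}(xr)^\epsilon=x^{-1/(N-1)}(xr)^\epsilon.
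\end{equation}
In particular $\varrho(1)\le Z_f(p)\lesssim1$. By (\ref{mass}) and the disjointness of the balls,
$$\|M_f\|_p^p=r^{-N-1}\sum_{n\le r}\varrho(n)|b(n)|^pJ_{p,n},\qquad J_{p,n}=r^{N+1}\int_{\mathcal B_\eta}|\varphi_r(\dist(z,z_\eta))|^p\,d\!\vol(z)\quad(\eta\in\mathcal V_n).$$
We have $pk-N-1>1$, so $J_{p,n}\ll1$ by (\ref{sph}). Let $\rho=r^{1/(N+4)}$. If $n\le\sqrt r$, then $\mathcal B_\eta$ contains the ball of radius $\rho/r$. Replacing the integral over this smaller ball by its Euclidean counterpart costs $O(\rho^{N+3}/r)=O(1/\rho)$, by (\ref{sph}). The remaining parts of $J_{p,n}$ and $J_p$ are $O(\rho^{N+1-pk})=O(1/\rho)$. Using (\ref{Z-tail}) for $n>\sqrt r$, we get, for some $\delta>0$,
\begin{equation}\label{M-norm}
\|M_f\|_p^p=r^{-N-1}J_pZ_f(p)\big(1+O(r^{-\delta})\big).
\end{equation}

Since $(k-\frac12)p_0=N+1$, this shows that $\|\cP M_f\|_p=r^{(k-1/2)(1-p_0/p)+o(1)}$. Let $\mathcal E=\psi-\cP M_f$. Taking $p=p_0$ and using part 1, we get $\|\mathcal E\|_{p_0}\lesssim1$. Theorem \ref{pointwise-thm} gives $\|\mathcal E\|_\infty\lesssim r^{(k+1)/2}$. Hence, for $p>p_0$,
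$$\|\mathcal E\|_p\lesssim r^{\frac{k+1}2(1-p_0/p)}\lesssim r^{-(k/2-1)(1-p_0/p)}\|\cP M_f\|_p.$$
Part 2 now follows from (\ref{M-norm}).\qed

\end{document}
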